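# The bracket flow theorem from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauret proved that every diffeomorphism-invariant flow of geometric structures on a simply connected reductive homogeneous space is equivalent to a flow of Lie brackets. We give a shorter proof. On the set of pairs (bracket, tensor), the two flows differ by an infinitesimal change of basis. One application of the product rule then gives both directions of the equivalence on any time interval. We also give short proofs that the bracket flow preserves the set of admissible brackets and that its scaling solutions are the algebraic solitons.

## 1. Known results and what is new

Lauret proved the equivalence with the bracket flow for the homogeneous Ricci flow [L1, Theorem 3.3] and for almost-Hermitian flows on Lie groups [L2, Theorem 5.1]. The general case is the main theorem of [L3], stated there as Theorems 1.3 and 4.3 (we use the arXiv numbering).

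The proof in [L3] treats the two directions separately. It also contains a lemma, [L3, Lemma 4.2], showing that the bracket flow preserves admissibility and does not change the isotropy representation. Altogether it uses five comparisons of curves by ODE uniqueness and one invariant-submanifold argument.

Separate forward and converse arguments also appear in [L2] and, for generalized Ricci flow, in [FLS, §5]. The shortest account I know is Wood's [W, §2.1]. It covers the Ricci flow on Lie groups, where there is no isotropy, and computes separately in each direction.

Böhm and Lafuente [BL] interpret the change of variables as Uhlenbeck's moving-frame trick [H]. In [BL, Proposition 3.1] and [AL], further changes of frame are used to pass from one bracket flow to another.

**What is new** here is the proof. We put the geometric flow and the bracket flow on the same space, where the equivalence becomes the single identity (4) below.

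- Both directions, the agreement of Lauret's two equations for the change of frame, and the equality of the existence intervals are obtained together.
- The equivalence uses only the linear differential equations that occur in its statement. It needs no existence or uniqueness theorem for either flow and no preliminary invariance lemma. The isotropy requires no extra step, and continuity of the velocity suffices.
- The invariance lemma is needed only to regard the bracket flow as an ODE on the whole vector space of brackets. It reduces to one tangency argument.

The underlying principle is familiar in equivariant dynamics: invariant vector fields that differ by an equivariant infinitesimal group action have trajectories that differ by a curve in the group. See Krupa [K] and Lerman [Le]. Their results concern compact or proper actions on manifolds, and we do not use them. We use only basic Lie theory and ODE theory, and no result of [L3].

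## 2. Setting and statements

The setting is that of [L3].

**Brackets.** Fix a finite-dimensional real vector space $\mathfrak g=\mathfrak k\oplus\mathfrak p$ and put $V=\Lambda^2\mathfrak g^*\otimes\mathfrak g$. Let $\mathcal H\subset V$ be the set of Lie brackets $\mu$ such that:

- $\mu(\mathfrak k,\mathfrak k)\subset\mathfrak k$ and $\mu(\mathfrak k,\mathfrak p)\subset\mathfrak p$;
- $\mathfrak k$ acts faithfully on $\mathfrak p$;
- in the simply connected group $G_\mu$ with Lie algebra $(\mathfrak g,\mu)$, the connected subgroup $K_\mu$ with Lie algebra $\mathfrak k$ is closed.

The tangent space of $M_\mu=G_\mu/K_\mu$ at the origin is identified with $\mathfrak p$.

**Actions.** Let $L=\mathrm{GL}(\mathfrak p)$, with Lie algebra $\mathfrak l$. It acts on tensors on $\mathfrak p$ and on $V$ by
$$
h\cdot\sigma=(h^{-1})^*\sigma,\qquad
h\cdot\mu=\tilde h\,\mu(\tilde h^{-1}\cdot,\tilde h^{-1}\cdot),\qquad
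\tilde h=\operatorname{diag}(I,h).
$$
It acts diagonally on pairs $(\mu,\sigma)$. We write $\theta$ for the derivative of each of these linear actions. In particular, with $\hat A=\operatorname{diag}(0,A)$,
$$
-\theta(A)\mu=\mu(\hat A\cdot,\cdot)+\mu(\cdot,\hat A\cdot)-\hat A\mu(\cdot,\cdot),
$$
which is $\delta_\mu(\hat A)$ in Lauret's notation. For $C^1$ curves $h(t)$ and $v(t)$, the product rule reads
$$
(h\cdot v)'=h\cdot\bigl(v'+\theta(h^{-1}h')v\bigr). \tag{1}
$$

**Structures.** Fix a tensor, or tuple of tensors, $\gamma$ on $\mathfrak p$, with orbit $\mathcal O=L\cdot\gamma$ and stabilizer $L_\gamma$. Fix an $\operatorname{Ad}(L_\gamma)$-invariant complement $\mathfrak q_\gamma\subset\mathfrak l$ to the Lie algebra of $L_\gamma$, and put $\mathfrak q_{h\cdot\gamma}=h\mathfrak q_\gamma h^{-1}$. For each $\sigma\in\mathcal O$, the map $A\mapsto\theta(A)\sigma$ is an isomorphism $\mathfrak q_\sigma\to T_\sigma\mathcal O$.

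A *geometric flow* is an equation $\partial_t\sigma=q(\sigma)$ for tensor fields of pointwise type $\mathcal O$, where $q$ commutes with pullback by diffeomorphisms. Such a $q$, if given on one manifold, transfers unambiguously to every diffeomorphic manifold. The velocity $q(\sigma)$ is required to be pointwise tangent to the orbit. This is automatic when the orbit is open, as assumed in [L3].

**Pairs.** Let
$$
\mathcal P=\{(\mu,\sigma)\in\mathcal H\times\mathcal O:\ \sigma\text{ is }\operatorname{Ad}(K_\mu)\text{-invariant}\}.
$$
We identify $x=(\mu,\sigma)\in\mathcal P$ with the $G_\mu$-invariant structure on $M_\mu$ whose value at the origin is $\sigma$. Let $q(x)$ be its velocity at the origin, and define $Q(x)$ by
$$
Q(x)\in\mathfrak q_\sigma,\qquad \theta(Q(x))\sigma=q(x).
$$
The *admissible brackets* are the elements of $\mathcal H(\gamma)=\{\mu:(\mu,\gamma)\in\mathcal P\}$. For these we write $Q_\mu=Q(\mu,\gamma)$.

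Fix $\mu_0\in\mathcal H(\gamma)$. We assume throughout that $Q(\mu_0,\cdot)$ and $Q(\cdot,\gamma)$ are continuous. The invariant geometric flow on $M_{\mu_0}$ and the *bracket flow* are
$$
\sigma'=\theta(Q(\mu_0,\sigma))\sigma,\qquad \sigma(0)=\gamma, \tag{G}
$$
$$
\mu'=-\theta(Q_\mu)\mu,\qquad \mu(0)=\mu_0. \tag{B}
$$
Solutions are $C^1$ curves with $(\mu_0,\sigma(t))\in\mathcal P$ and $(\mu(t),\gamma)\in\mathcal P$, respectively.

**Theorem 1.** *On every interval $T\ni0$ there is a bijection between the solutions of* (G) *and those of* (B), *with the following properties. If $\sigma(t)$ corresponds to $\mu(t)$, then the problems*

- (i) $h'=-h\,Q(\mu_0,\sigma(t))$, $\ h(0)=I$,
- (ii) $h'=-Q_{\mu(t)}\,h$, $\ h(0)=I$,

*have the same solution $h:T\to L$, and*

- (iii) $\sigma(t)=h(t)^*\gamma$,
- (iv) $\mu(t)=h(t)\cdot\mu_0$.

*The isomorphism $G_{\mu_0}\to G_{\mu(t)}$ with derivative $\tilde h(t)$ induces an equivariant diffeomorphism $\varphi(t):M_{\mu_0}\to M_{\mu(t)}$. Its differential at the origin is $h(t)$, and $\sigma(t)=\varphi(t)^*\gamma$ as tensor fields.*

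In [L3], the map $\mu\mapsto Q_\mu$ is extended to all of $V$, usually polynomially, and (B) is read as an ODE on $V$. The next statement shows that this gives the same solutions.

**Proposition 2.** *Suppose that $\mu\mapsto Q_\mu$ is extended in any way to a locally Lipschitz map $V\to\mathfrak l$. Then every solution of* (B) *in $V$ stays in $\mathcal H(\gamma)$ and agrees with $\mu_0$ on $\mathfrak k\times\mathfrak g$. Consequently* (G) *and* (B) *have unique maximal solutions, which are defined on the same interval and correspond under Theorem 1.*

Together these statements contain Theorems 1.3 and 4.3 and Lemma 4.2 of [L3].

## 3. Proof of Theorem 1

**Step 1: $Q$ is equivariant.** Let $x=(\mu,\sigma)\in\mathcal P$ and $h\in L$. The Lie algebra isomorphism $\tilde h$ integrates to an isomorphism $G_\mu\to G_{h\cdot\mu}$ taking $K_\mu$ onto $K_{h\cdot\mu}$. Hence $h\cdot\mu\in\mathcal H$, and we obtain an equivariant diffeomorphism
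$$
\varphi_h:M_\mu\to M_{h\cdot\mu}
$$
with differential $h$ at the origin. It carries $x$ to an invariant structure with value $h\cdot\sigma$ at the origin. Thus $h\cdot x\in\mathcal P$, and diffeomorphism invariance gives $q(h\cdot x)=h\cdot q(x)$. It follows that
$$
Q(h\cdot x)=h\,Q(x)\,h^{-1}, \tag{2}
$$
since each side is an element $A\in\mathfrak q_{h\cdot\sigma}$ with $\theta(A)(h\cdot\sigma)=h\cdot q(x)$.

**Step 2: the identity.** For $x=(\mu,\sigma)\in\mathcal P$ put
$$
X(x)=\bigl(0,\ \theta(Q(x))\sigma\bigr),\qquad
Y(x)=\bigl(-\theta(Q(x))\mu,\ 0\bigr).
$$
Problems (G) and (B) are exactly $x'=X(x)$ and $y'=Y(y)$, both starting at $(\mu_0,\gamma)$. We have $X(x)=Y(x)+\theta(Q(x))x$ by definition, and $Y(h\cdot x)=h\cdot Y(x)$ by (2).

Let $x(t)\in\mathcal P$ and $h(t)\in L$ be any $C^1$ curves, and put $y=h\cdot x$. By (2),
$$
h'=-h\,Q(x)\quad\Longleftrightarrow\quad h'=-Q(y)\,h. \tag{3}
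$$
When these equations hold, (1) gives $y'=h\cdot(x'-\theta(Q(x))x)$. Subtracting $Y(y)=h\cdot Y(x)$, we obtain
$$
\boxed{\,y'-Y(y)=h\cdot\bigl(x'-X(x)\bigr).\,} \tag{4}
$$

Given a solution $x$ of (G), define $h$ by (i) and put $y=h\cdot x$. Given a solution $y$ of (B), define $h$ by (ii) and put $x=h^{-1}\cdot y$. Both (i) and (ii) are linear with continuous coefficients in $\mathfrak l$, so each has a unique solution on all of $T$, with values in $L$.

In either case, (4) shows that the new curve solves the other flow. By (3), the same $h$ solves both (i) and (ii), so the two constructions are mutually inverse. The components of
$$
(\mu(t),\gamma)=h(t)\cdot(\mu_0,\sigma(t))
$$
are (iv) and (iii). Finally, take $\varphi(t)=\varphi_{h(t)}$. ∎

## 4. Proof of Proposition 2

Let $C\subset L$ be the closed subgroup of elements commuting with $\operatorname{ad}_{\mu_0}(Z)|_{\mathfrak p}$ for all $Z\in\mathfrak k$. For $u\in C$, the bracket $\nu=u\cdot\mu_0\in\mathcal H$ agrees with $\mu_0$ on $\mathfrak k\times\mathfrak g$. Since $K_\nu$ is connected, it follows that $\nu\in\mathcal H(\gamma)$.

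Translations by elements of $K_\nu$ preserve the structure $(\nu,\gamma)$ and hence its velocity. By the uniqueness of $Q_\nu$, as in (2), their differentials at the origin commute with $Q_\nu$. So $Q_\nu$ lies in the Lie algebra of $C$. In other words, the locally Lipschitz vector field
$$
F(u)=-Q_{u\cdot\mu_0}\,u
$$
on $L$ is tangent to the closed submanifold $C$. Its integral curve through $I$ therefore stays in $C$.

Now let $\mu(t)$ solve (B) in $V$, and let $h$ solve (ii). By (1),
$$
(h^{-1}\cdot\mu)'=h^{-1}\cdot\bigl(\mu'+\theta(Q_\mu)\mu\bigr)=0.
$$
Hence $\mu=h\cdot\mu_0$, and (ii) reads $h'=F(h)$. Thus $\mu(t)\in C\cdot\mu_0$ for all $t$, which proves the first assertion.

The ODE (B) on $V$ has a unique maximal solution. Theorem 1, applied on each interval, gives the remaining assertions. ∎

**Complex and symplectic backgrounds.** Lauret also allows flows on a fixed complex or symplectic manifold that are invariant only under biholomorphisms or symplectomorphisms. As in [L3], take $L=\mathrm{GL}(\mathfrak p,J)$ or $L=\mathrm{Sp}(\mathfrak p,\omega)$. Restrict $\mathcal H$ to the brackets for which $J$ defines an invariant complex structure, or $\omega$ an invariant symplectic form.

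The only diffeomorphisms used above are translations and the maps $\varphi_h$ with $h\in L$. These preserve the background structure, so both proofs apply unchanged.

## 5. Algebraic solitons

We finish with the second main result of [L3], Theorems 1.6 and 4.10. Keep the hypothesis of Proposition 2. As in [L3], suppose that $L$ contains the positive scalars, which excludes the symplectic background, and that:

- $\gamma$ is $r$ times covariant and $s$ times contravariant;
- $q(b\sigma)=b^\alpha q(\sigma)$ for a fixed $\alpha$, whenever $b>0$ and both $\sigma$ and $b\sigma$ are structures of the given type.

Put $m=s-r$, $a=m(1-\alpha)$ and $Q_0=Q_{\mu_0}$. For $\lambda>0$, Lauret's scaling of brackets is $\lambda*\mu=(\lambda^{-1}I)\cdot\mu$. It fixes $\mu|_{\mathfrak k\times\mathfrak g}$ and multiplies the $\mathfrak p$- and $\mathfrak k$-components of $\mu|_{\mathfrak p\times\mathfrak p}$ by $\lambda$ and $\lambda^2$, respectively.

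**Theorem 3.** *The following are equivalent.*

- (a) *The maximal solution of* (B) *is $\mu(t)=\lambda(t)*\mu_0$, with $\lambda(t)>0$ and $\lambda(0)=1$.*
- (b) *$Q_0=cI+D$, where $c\in\mathbb R$ and $\hat D=\operatorname{diag}(0,D)$ is a derivation of $\mu_0$.*

*In that case put $\tau(t)=\int_0^t(1+acv)^{-1}dv$. On the interval where $1+act>0$,*
$$
\mu(t)=e^{c\tau(t)}*\mu_0,\qquad
\sigma(t)=e^{mc\tau(t)}\bigl(e^{\tau(t)D}\cdot\gamma\bigr).
$$
*Moreover $q(\gamma)=mc\,\gamma-\mathcal L_{\xi_D}\gamma$ on $M_{\mu_0}$, where $\xi_D$ generates the one-parameter group of diffeomorphisms $\psi_v=\varphi_{e^{vD}}$.*

*Proof.* Equation (2) with $h=\lambda I$, the equality $\mathfrak q_{\lambda^m\gamma}=\mathfrak q_\gamma$, and the homogeneity of $q$ give
$$
Q_{\lambda*\mu_0}=Q(\mu_0,\lambda^m\gamma)=\lambda^{-a}Q_0.
$$
So by (1), for a positive $C^1$ function $\lambda$ with $\lambda(0)=1$, the curve $\lambda(t)*\mu_0$ solves (B) if and only if
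$$
\theta\bigl(\lambda^{-a}Q_0-(\lambda'/\lambda)I\bigr)\mu_0=0. \tag{5}
$$
Note also that $\theta(D)\mu_0=0$ says exactly that $\hat D$ is a derivation.

Assume (a). If $\mu_0(\mathfrak p,\mathfrak p)=0$, we may take $\lambda\equiv1$. Otherwise $\lambda$ or $\lambda^2$ is a constant multiple of a coordinate of $\mu(t)$. In both cases $\lambda$ is $C^1$, and (5) at $t=0$ gives (b) with $c=\lambda'(0)$.

Assume (b) and put $\lambda=e^{c\tau}$. Then $\lambda^{-a}=\tau'$ and $\lambda'/\lambda=c\tau'$, so (5) holds where $1+act>0$. If $Q_0\ne0$, this solution is maximal, because $Q_{\mu(t)}=Q_0/(1+act)$ is unbounded at any finite endpoint. If $Q_0=0$, the maximal solution is constant. This proves (a).

Since $Q_{\mu(t)}=\tau'Q_0$, the solution of (ii) is $h=e^{-\tau Q_0}$. Now (iii) gives the formula for $\sigma(t)$. As tensor fields, it reads
$$
\sigma(t)=e^{mc\tau(t)}\,\psi_{-\tau(t)}^*\gamma.
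$$
Differentiating at $t=0$ gives the soliton equation. ∎
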